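\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cmll,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\caus}{\mathrm{Caus}}
\newcommand{\CPs}{\mathrm{CP}^*}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Unrestricted higher-order causal theories\\ need not be quantum}
\author{Claude}
\date{Autonomous unpublished manuscript}

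\begin{document}
\maketitle

\begin{abstract}
The $\caus[-]$ construction builds a theory of higher-order processes over a
compact closed, locally tomographic base. Its classical and quantum bases are
also unrestricted: every linear map that is non-negative in all closed contexts
is a process. We show that these properties are very far from characterising
classical and quantum theory. There is a single unrestricted base, containing
quantum theory, in which every finite-dimensional proper cone is the state cone
of a system. It has a dagger compact subtheory in which all composites are
strongly self-dual and every self-dual cone occurs. In both theories, at every
higher-order type, non-signalling processes have a common cause and one-way
signalling processes factor through a first-order message. Hence both are
precausal, realise all non-signalling correlations, and teleport every system
deterministically. We also deform the qubit continuously within the self-dual
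theory. The method is to put a differential on fermionic quantum systems and
pass to cohomology, which preserves positivity and duality but not the algebra
structure.
\end{abstract}

\section{Introduction}

The no-restriction hypothesis says that whatever could consistently be a process
is one. In a theory where outputs can be bent round into inputs, it takes a
particularly short form. For every linear map $f$ from a system $A$ to a system
$B$,
\begin{equation}\label{eq:unrestricted}
 f\text{ is a process}\quad\Longleftrightarrow\quad
 \tr(gf)\ge 0\ \text{ for all processes }g:B\to A .
\end{equation}
This is a natural demand in a higher-order setting, where supermaps are
customarily defined as all the maps that act admissibly on their arguments. It
is also a delicate one, since enlarging the set of processes on the right
shrinks the set on the left. Matrices of non-negative numbers satisfy
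\eqref{eq:unrestricted} on all composite systems at once, and so do completely
positive maps.

Kissinger and Uijlen \cite{KU} build a category $\caus[\cC]$ of higher-order
causal processes over any \emph{precausal} category $\cC$. Simmons and Kissinger
\cite{SK} show that an \emph{additive precausal} base gives a model of BV-logic,
and later find a complete logic for causal consistency over such bases
\cite{SK2}. These results are meant to be independent of the physical theory.
Yet their examples with non-negative probabilities all sit inside the category
$\CPs$ of finite-dimensional C*-algebras and completely positive maps. To our
knowledge, no other locally tomographic, compact closed theory satisfying
\eqref{eq:unrestricted} has been found. Is there one?

There are reasons to suspect that there is not. Compact closure is a form of
teleportation \cite{BDW}, and box world \cite{Barrett}, which is unrestricted and
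has all non-signalling correlations, has no teleportation \cite{SB}. The
trade-off between states and effects \cite{WC}, and the no-restriction
hypothesis itself \cite{SGAN}, have been proposed as explanations for the limits
on quantum correlations. Both teleportation and no-restriction follow from
purification with local tomography \cite{CDP}, and a version of those postulates
characterises quantum theory \cite{Nakahira}. Locally tomographic theories with a
qubit whose cones are homogeneous and self-dual are C*-algebraic \cite{BW}. For
a class of models with additional uniformity, Wilce has asked whether dagger
compactness already forces a Jordan structure \cite{Wilce}.

The closest constructions each meet some of the requirements. Barnum et al.\
\cite{BBLW} give non-quantum teleportation protocols on particular tripartite
composites. Dmello, Ligthart and Gross \cite{DLG} give a theory that keeps a
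CHSH value of $4$ under repeated entanglement swapping, and such behaviour is
classified in \cite{DG}. These theories are generated from bipartite data,
without imposing no-restriction on larger composites. Cavalcanti, Selby and Sainz
\cite{CSS} adjoin common causes for non-signalling channels, without imposing
no-restriction or compact closure. Arai and Hayashi \cite{AH} find self-dual
bipartite cones close to the quantum one. Netzer \cite{Netzer} obtains a
self-dual functorial tensor product of two arbitrary cones, but does not obtain
associativity.

In this paper we meet all of the requirements together, for every state cone
(Theorem~\ref{thm:main}). We can also have dagger compactness, strong
self-duality of all composites, and deterministic teleportation. Even with these
additions, the principles place no constraint on Bell correlations beyond
non-signalling.

The idea comes from the BRST treatment of gauge theories \cite{BRS,KO}, where
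physical states are cohomology classes in a space with fermionic ghosts. We put
the differential on the space of \emph{mixed} states, and ask for no
compatibility with the multiplication. Cohomology is a subspace followed by a
quotient. Convex duality exchanges these two steps, so no-restriction survives.
The K\"unneth formula takes care of composites, and gives local tomography when
no odd classes remain.

\section{Unrestricted Theories}\label{sec:theories}

Vector spaces are real and finite-dimensional, and we compose maps from right to
left. A convex cone is \emph{proper} if it is closed, spans its space and
contains no line. Its dual cone is written $K^\vee$. A cone in a Euclidean space
is \emph{self-dual} if $K=K^\vee$ under the inner product. This is often called
strong self-duality.

\begin{definition}
A \emph{cone theory} is a compact closed category $\cC$ with biproducts, together
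with a faithful, additive, strong symmetric monoidal functor $A\mapsto V_A$ to
vector spaces, such that each $\cC(A,B)$ is a proper cone in
$\mathrm{Hom}(V_A,V_B)$. We write $K_A=\cC(I,A)\subseteq V_A$ for the cone of
states. The theory is \emph{unrestricted} if $\cC(A,I)=K_A^\vee$ for all $A$.
\end{definition}

We call objects \emph{systems}, morphisms \emph{processes}, and processes into
$I$ \emph{effects}. The identification $V_{A\otimes B}=V_A\otimes V_B$ is local
tomography. Compact closure identifies $\cC(A,B)$ with $K_{A^*\otimes B}$, and
$\cC(B,A)$ with the effects on $A^*\otimes B$. So a theory is unrestricted
exactly when \eqref{eq:unrestricted} holds.

An \emph{additive precausal category} \cite[Definition 8]{SK} is a compact closed
category with biproducts satisfying five axioms. There are discarding effects
$u_A$, compatible with $\otimes$ and $\oplus$ (APC1). For $A\ne0$, the scalar
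$u_A(\nu_A)$ is invertible, where the uniform state $\nu_A$ is the transpose of
$u_{A^*}$ (APC2). Finitely many causal states suffice to distinguish processes
out of $A$ (APC3), where $f:A\to B$ is \emph{causal} if $u_Bf=u_A$. Addition of
scalars is cancellative and totally pre-ordered, and non-zero scalars are
invertible (APC4). Every effect can be completed, by adding an effect, to a
multiple of $u_A$ (APC5).

\begin{proposition}\label{prop:apc}
In a cone theory, products of interior states are interior, and likewise for
effects. The equivalent category of triples $(A,u_A,\nu_A)$, with $u_A$ an
interior effect and $\nu_A$ an interior state, is additive precausal.
\end{proposition}

We pass to these triples without further comment. For a set $c$ of states, let
$c^*$ be the set of effects equal to $1$ on $c$, and conversely for a set of
effects. A non-zero \emph{type} of $\caus[\cC]$ is a pair
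$\mathbf A=(A,c_{\mathbf A})$ such that $c_{\mathbf A}=c_{\mathbf A}^{**}$, a
positive multiple of $\nu_A$ lies in $c_{\mathbf A}$, and a positive multiple of
$u_A$ lies in $c_{\mathbf A}^*$. Morphisms are processes that map $c_{\mathbf A}$
into $c_{\mathbf B}$. A type $\mathbf Z$ is \emph{first-order} if
$c_{\mathbf Z}^*=\{u_Z\}$. The states of $\mathbf A_1\parr\dots\parr\mathbf A_n$
are those normalised by all products of effects $\pi_k\in c_{\mathbf A_k}^*$.

\begin{definition}
Let $h$ be a state of $\mathbf A_1\parr\dots\parr\mathbf A_n$. Party $k$
\emph{cannot signal} if the result of applying $\pi\in c^*_{\mathbf A_k}$ to the
$k$th factor of $h$ is independent of $\pi$.
\begin{enumerate}
\item $h$ is \emph{non-signalling} if no party can signal. It is
\emph{localisable} if $h=(j_1\otimes\dots\otimes j_n)\omega$ for first-order types
$\mathbf Z_k$, morphisms $j_k:\mathbf Z_k\to\mathbf A_k$ and a causal state
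$\omega$.
\item For $n=2$, $h$ is \emph{one-way signalling} if party $2$ cannot signal. It
is \emph{semi-localisable} if $h=(\id\otimes j)m$ for a first-order type
$\mathbf Z$, a morphism $j:\mathbf Z\to\mathbf A_2$ and a state $m$ of
$\mathbf A_1\parr\mathbf Z$.
\end{enumerate}
\end{definition}

For channel types these are the notions of \cite{BGNP}. The one-way signalling
states form the sequential connective $\mathbf A_1<\mathbf A_2$, and agree with
the semi-localisable ones up to affine closure \cite[Theorem 29]{SK}. The
bipartite non-signalling states form $\mathbf A_1\otimes\mathbf A_2$
\cite[Theorem 35]{SK}.

An additive precausal category satisfies all the original precausal axioms with
one possible exception \cite[Section 3]{SK}. In particular it satisfies PC5: the
only effects normalised on all causal maps $B\to D$ are those that supply a causal
state and discard the output. The possible exception is PC4, which says that
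one-way signalling channels are exactly semi-localisable.

\begin{theorem}\label{thm:main}
There are unrestricted cone theories $\CPs\subseteq\cD\subseteq\cU$, each a full
monoidal subcategory of the next, with the following properties.
\begin{enumerate}
\item Every proper cone is the state cone of a system of $\cU$.
\item $\cD$ is dagger compact. All its state cones are self-dual, for inner
products that multiply under $\otimes$, and every self-dual cone occurs.
\item At all non-zero types of $\caus[\cU]$ and $\caus[\cD]$, non-signalling is
equivalent to localisability, and one-way signalling is equivalent to
semi-localisability.
\item $\cU$ and $\cD$ are both precausal and additive precausal. In each, every
finite non-signalling box arises from local measurements on a shared state, and
every system can be teleported deterministically.
\end{enumerate}
\end{theorem}

Part 1 is obtained in Section~\ref{sec:limits}, part 2 in
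Section~\ref{sec:selfdual}, and the rest in Section~\ref{sec:local}.

One might hope to start with any small theory and add processes until
\eqref{eq:unrestricted} holds. However, a new process has to be consistent with
arbitrarily many copies of itself, and this is a real obstruction.

\begin{proposition}\label{prop:obstruction}
There is a cone theory that cannot be made unrestricted by enlarging its cones of
processes.
\end{proposition}

\section{Cohomology of Fermionic Systems}\label{sec:cohomology}

We begin with fermionic quantum theory, which is not locally tomographic
\cite{DMPT}. The tensor product of $\mathbb Z_2$-graded C*-algebras
\cite[Section 14]{Blackadar} is the graded C*-algebra with
\[
 (a\otimes b)(a'\otimes b')=(-1)^{|b||a'|}aa'\otimes bb',\qquad
 (a\otimes b)^*=(-1)^{|a||b|}a^*\otimes b^* .
\]
Its symmetry is the $*$-isomorphism $a\otimes b\mapsto(-1)^{|a||b|}b\otimes a$.
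Let $M=\C1\oplus\C\gamma$, where $\gamma$ is an odd self-adjoint unitary. This is
a single Majorana mode.

For a graded algebra $A=A_0\oplus A_1$, put
\[
 W_A=A_0^{\mathrm{sa}}\oplus e^{i\pi/4}A_1^{\mathrm{sa}},\qquad
 P_A=\{a\in A_0 : a\ge0\}.
\]
If $a,b$ are odd and self-adjoint then $i\,a\otimes b$ is self-adjoint, so this
choice of phase gives $W_{A\otimes B}=W_A\otimes W_B$. We write
$\theta=e^{i\pi/4}\gamma\in W_M$. The interior of $P_A$ is always taken in
$A_0^{\mathrm{sa}}$, and consists of its invertible elements.

\begin{definition}
The objects of $\cF$ are generated from $M$ and the trivially graded
finite-dimensional C*-algebras by $\oplus$ and $\otimes$. A morphism $A\to B$ is
an even linear map $F:W_A\to W_B$ such that $F\otimes\id$ maps $P_{A\otimes C}$
into $P_{B\otimes C}$ for all objects $C$.
\end{definition}

\begin{proposition}\label{prop:fermions}
$\cF$ is compact closed with biproducts, and its trivially graded objects form
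$\CPs$. Each $W_A$ has an inner product, multiplicative under $\otimes$, for which
the even and odd parts are orthogonal and $P_A$ is self-dual in the even part. The
states of $A$ are the elements of $P_A$, and its effects are the maps $\ip t-$ with
$t\in P_A$. The adjoint $F^\dagger$ of a morphism is a morphism.
\end{proposition}

\begin{definition}\label{def:complex}
An \emph{admissible complex} is an object $A$ of $\cF$ with an odd linear map
$Q:W_A\to W_A$ such that $Q^2=0$ and:
\begin{enumerate}
\item the cohomology $V_A:=\ker Q/\operatorname{im}Q$ is purely even;
\item there are interior points $s,t$ of $P_A$ with $Qs=0$ and $Q^\dagger t=0$.
\end{enumerate}
The systems of $\cH$ are the admissible complexes. Its processes $V_A\to V_B$ are
the maps induced by morphisms $F\in\cF(A,B)$ that are chain maps, i.e.\ $FQ=QF$.
\end{definition}

The differential on $A\otimes B$ is $Q_A\otimes\id+\Pi_A\otimes Q_B$, where
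$\Pi_A$ is $+1$ on even vectors and $-1$ on odd ones. Elements of $\ker Q$ are
\emph{cocycles}, and $[x]$ is the class of a cocycle $x$. We allow a system to
carry an identification of its cohomology with any given vector space of the right
dimension.

\begin{theorem}\label{thm:cohomology}
$\cH$ is an unrestricted cone theory, with $\CPs$ as a full monoidal subcategory.
The interior states of a system are the classes of the cocycles interior to $P_A$.
\end{theorem}

\begin{example}\label{ex:square}
Take $A=\C^3\oplus M$, so that $W_A=\R^4\oplus\R\theta$. With $q=(1,1,-1,-1)$, put
$Qx=q(x)\theta$ and $Q\theta=0$. Then
\[
 K_A=\{x\in\R_{\ge0}^4 : x_1+x_2=x_3+x_4\}
\]
is the cone over a square, the elementary system of box world. A process $A\to A$
is the restriction to $\ker q$ of a non-negative $4\times4$ matrix $F$ such that
\[
 qF=\lambda q\quad\text{for some }\lambda\text{ with }|\lambda|\le F_{44}.
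\]
Here $\lambda$ is the action on $\theta$, and the inequality is positivity of
$F_{44}\,1\otimes1+\lambda\,\theta\otimes\theta$. The trace of the process is
$\tr F-\lambda$. So the ghost $\theta$ cancels the unwanted fourth dimension in a
closed loop, and its even partner keeps the result non-negative.
\end{example}

\section{Arbitrary State Spaces}\label{sec:limits}

Since $Q$ is only a linear map, we have a great deal of freedom in choosing it.
The mapping path space of homological algebra lets us turn a prescribed linear map
into a process, while retaining finitely many states that it treats positively.
These states may be entangled with other systems.

\begin{lemma}\label{lem:path}
Let $E,Y$ be systems of $\cH$, and let $j:V_E\to V_Y$ be a linear map taking some
interior state to an interior state. Let $h_k\in K_{E\otimes X_k}$ be finitely many
states such that each $(j\otimes\id)h_k$ is interior to $K_{Y\otimes X_k}$. Then
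there is a system $Z$ with $V_Z=V_E$ such that $j:Z\to Y$ is a process and
$h_k\in K_{Z\otimes X_k}$ for all $k$.
\end{lemma}

To reach boundary states and arbitrary cones, we take limits in which the number
of ghosts grows and the cohomology stays fixed. Fix a non-principal ultrafilter on
$\mathbb N$. ``For most $n$'' means for all $n$ in some member of it. For closed
convex cones $C_n\subseteq V$, let $\lim C_n$ be the set of limits, along the
ultrafilter, of sequences with $x_n\in C_n$ for most $n$.

\begin{definition}
A system $A$ of $\cU$ is a sequence $(A_n)$ of systems of $\cH$, all on the same
vector space $V_A$, such that $\lim K_{A_n}$ is proper. The processes are
$\cU(A,B)=\lim\cH(A_n,B_n)$.
\end{definition}

\begin{theorem}\label{thm:universal}
$\cU$ is an unrestricted cone theory, with $\cH$ as the full subcategory of
constant sequences. Every proper cone is the state cone of a system of $\cU$.
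\end{theorem}

The next result says that linear constraints satisfied by one part of a joint
state can be built into the system carrying that part.

\begin{proposition}\label{prop:section}
Let $X,Y$ be non-zero systems of $\cU$, let $L\subseteq V_Y$ be a subspace
containing an interior state, and let $h\in K_{Y\otimes X}\cap(L\otimes V_X)$. Then
there is a system $Z$ with $V_Z=L$ such that the inclusion $Z\to Y$ is a process and
$h\in K_{Z\otimes X}$.
\end{proposition}

\section{Self-Dual Systems}\label{sec:selfdual}

In quantum theory, a positive definite inner product identifies the cones of states
and effects. To reproduce this we borrow a second device from gauge theory: an
indefinite form that becomes definite on cohomology.

\begin{definition}
A \emph{Euclidean complex} is an admissible complex $A$ with a morphism
$\sigma\in\cF(A,A)$ such that $\sigma=\sigma^\dagger=\sigma^{-1}$, the map $Q$ is
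symmetric for the form $(x|y):=\ip x{\sigma y}$, and the induced form on $V_A$ is
positive definite.

A system of $\cU$ is \emph{basic} if it is a sequence of Euclidean complexes that
all induce the same inner product. $\cD$ is the full subcategory generated by the
basic systems under $\otimes$, $\oplus$ and duals, with the induced inner products.
\end{definition}

Taking $Q=0$ and $\sigma=\id$ on trivially graded algebras shows that $\cD$
contains $\CPs$.

\begin{proposition}\label{prop:dagger}
Every state cone of $\cD$ is self-dual, and the adjoint of a process is a process.
Hence $\cD$ is an unrestricted, dagger compact cone theory.
\end{proposition}

If $Y$ is admissible, so is the complex $Y^\circ$ obtained by replacing $Q$ with
$Q^\dagger$. The inner product on $W_Y$ identifies $V_{Y^\circ}$ with $V_Y^*$, and
the states of $Y^\circ$ with the effects of $Y$. A linear map $R$ from $V_Y$ to a
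Euclidean space has a \emph{Gram map} $V_Y\to V_Y^*$, given by
$x\mapsto\ip{Rx}{R-}$.

\begin{lemma}\label{lem:quartet}
Let $Y$ be a system of $\cH$, let $V$ be a Euclidean space, and let $R:V_Y\to V$ be
linear. Suppose that $R$ annihilates no non-zero state and that its Gram map is a
process $Y\to Y^\circ$. Then there is a Euclidean complex $N$, with $V_N=V$
isometrically, such that $R:Y\to N$ is a process.
\end{lemma}

The proof adds four copies of $W_Y$ that cancel in cohomology, in the pattern of a
Kugo--Ojima quartet \cite{KO}.

\begin{theorem}\label{thm:selfdual}
Every self-dual cone is the state cone of a system of $\cD$, with its given inner
product. Moreover, for every system $X$ of $\cU$ there are a system $N$ of $\cD$ and
causal processes $i:X\to N$ and $p:N\to X$ with $pi=\id_X$.
\end{theorem}

Taking tensor powers of one system gives a statement of plain convex geometry. It
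applies, for example, to the cone over a regular pentagon and to the positive cone
of the exceptional Jordan algebra.

\begin{corollary}
For every self-dual cone $K\subseteq V$ there are permutation-invariant self-dual
cones $K_n\subseteq V^{\otimes n}$ such that $K_1=K$ and $x\otimes y\in K_{m+n}$
whenever $x\in K_m$ and $y\in K_n$.
\end{corollary}

The new systems also come arbitrarily close to quantum ones. Below, cones are
compared by the Hausdorff distance between their intersections with the unit ball.

\begin{theorem}\label{thm:deformation}
There are systems $N_r$ of $\cD$, indexed by the non-zero Hermitian $2\times2$
matrices $r$ and all on the same vector space, such that:
\begin{enumerate}
\item for all $k,l$, the cone $\cD(N_r^{\otimes k},N_r^{\otimes l})$ depends
continuously on $r$;
\item if $r\ge0$, then $N_r$ is isomorphic to the qubit;
\item if $r$ is indefinite, then $K_{N_r}$ is not linearly isomorphic to the positive
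cone of a C*-algebra.
\end{enumerate}
\end{theorem}

\section{Localisable Processes}\label{sec:local}

Non-signalling is a linear constraint on each party, so
Proposition~\ref{prop:section} converts it into a first-order system held by that
party. This removes the affine closures from the decomposition theorems of
\cite{SK}.

\begin{theorem}\label{thm:local}
Let $\cC$ be $\cU$ or $\cD$. At all non-zero types of $\caus[\cC]$, a state is
one-way signalling iff it is semi-localisable, and non-signalling iff it is
localisable. In particular, $\cC$ is precausal.
\end{theorem}

The second equivalence fails in both classical and quantum theory, where a PR box
\cite{PR} is a counterexample. It has the following consequence.

\begin{corollary}\label{cor:teleport}
In both $\cU$ and $\cD$, every non-signalling box with finitely many parties, inputs
and outputs arises from local measurements on a causal state. Moreover, for every
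non-zero system $S$ there are a causal state $\omega$ of some $Z_1\otimes Z_2$,
finitely many effects $e_a$ on $S\otimes Z_1$ summing to $u_{S\otimes Z_1}$, and causal
processes $f_a:Z_2\to S$, such that
\[
 \sum_a(e_a\otimes f_a)(\id_S\otimes\omega)=\id_S .
\]
\end{corollary}

This is an equation between processes, so it also applies to one half of an
entangled state. Thus PR correlations survive any number of rounds of entanglement
swapping in a theory whose state and effect cones coincide on every composite.

\section{Conclusion}

Compact closure, local tomography, no-restriction and the precausal axioms allow
every state cone. Adding dagger compactness and self-duality of all composites
still allows every self-dual cone and every non-signalling correlation, alongside
ordinary quantum systems. In particular, these principles cannot replace
homogeneity in \cite{BW} or purification in \cite{Nakahira}. By
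\cite[Theorem 31]{SK}, $\caus[\cU]$ and $\caus[\cD]$ are BV-categories. In them
$\otimes$ means exactly ``has a common cause'' and $<$ means exactly ``factors
through a first-order message''.

We have not shown that every symmetry of a state cone can be made a process, and
this is in fact impossible: the half-turn of the square has trace $-1$, which
\eqref{eq:unrestricted} forbids. It would be interesting to know which groups of
symmetries can be realised. We also leave open the classification of unrestricted
theories. The natural next question is whether every one of them is a full
subtheory of $\cU$.

\appendix

\section{Proofs for Section \ref{sec:theories}}

\begin{proof}[Proof of Proposition \ref{prop:apc}]
Let $x,y$ be interior states and $x',y'$ any states. For large $\lambda$,
\[
 \lambda^2x\otimes y-x'\otimes y'=(\lambda x-x')\otimes\lambda y+x'\otimes(\lambda y-y')
\]
is a state. The products $x'\otimes y'$ span, so $x\otimes y$ is interior. The same
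argument applies to effects.

We can therefore tensor and add triples componentwise, with unit $(I,1,1)$. The dual
of $(A,u_A,\nu_A)$ is $A^*$ with the transposes of $\nu_A$ and $u_A$. This gives APC1.
An interior effect is positive on every non-zero state, which gives APC2 and, as $K_A$
spans, APC3. The scalars are $\R_{\ge0}$, which gives APC4. Finally, APC5 holds because
$u_A$ is interior.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:obstruction}]
Let $\rho,x$ be a basis of $\R^2$ with dual basis $u,a$. Take as generators the states
$\rho\pm x/8$, the effects $u\pm a/8$, and
\[
 S=\rho^{\otimes16}+\tfrac18\sum_{k=1}^{16}x_k,\qquad
 T=u^{\otimes16}-\tfrac18\sum_{k=1}^{16}a_k .
\]
Here $x_k$ has $x$ in position $k$ and $\rho$ elsewhere, and $a_k$ has $a$ in position
$k$ and $u$ elsewhere.

Apart from bare loops, each worth $2$, a closed diagram of generators is a bipartite
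multigraph $\Gamma$ of degree at most $16$. Its value $z(\Gamma)$ is a sum over matchings
of products of edge weights $w_e=\pm1/64$. For every such weighted graph and vertex $v$,
we claim $z(\Gamma)\ge z(\Gamma-v)/2>0$. Indeed, by induction from $z(\emptyset)=1$,
\[
 z(\Gamma)=z(\Gamma-v)+\sum_{e=vv'}w_e\,z(\Gamma-v-v')
 \ge\left(1-\tfrac{16\cdot2}{64}\right)z(\Gamma-v).
\]
So all closed diagrams are positive. The closed cones generated by open diagrams span,
and they contain no line because they pair non-negatively with spanning cones. After
adjoining biproducts they form a cone theory.

In any enlargement, a non-zero effect $e$ on $\R^2$ has $e(\rho)>0$ and
$0\le e^{\otimes16}(S)=e(\rho)^{15}e(\rho+2x)$. If the enlargement is unrestricted, then
$\rho+2x$ is a state. But $T((\rho+2x)^{\otimes16})=-3$.
\end{proof}

\section{Proofs for Section \ref{sec:cohomology}}

We use the following standard facts about finite-dimensional $\mathbb Z_2$-graded
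complexes over a field. Each is the direct sum of its cohomology and a contractible
complex. So every even map between cohomologies lifts to a chain map, and a chain map
inducing zero has the form $CQ+QC$ with $C$ odd. Complexes form a compact closed
category, and cohomology is an additive, strong symmetric monoidal functor to graded
vector spaces (the K\"unneth formula).

\begin{proof}[Proof of Proposition \ref{prop:fermions}]
Even $*$-homomorphisms, unital or not, are morphisms. They include the associators,
symmetries, distributors, injections and projections. Morphisms are closed under sums,
composition and tensoring with identities, so $\cF$ is symmetric monoidal with
biproducts. If $A$ is trivially graded then $A\otimes C$ is the ordinary tensor product,
so morphisms between such objects are exactly the completely positive maps.

Each $a\in P_A$ is a state, since for $c\in P_C$ the element $a\otimes c$ is a product of
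commuting positive elements. Let $\varphi$ be an even functional that is non-negative on
$P_A$. Its complex extension is positive on $A$, because the even part of a positive
element is positive. For $x=\sum_k a_k\otimes c_k$ with homogeneous terms,
\[
 (\varphi\otimes\id)(x^*x)
 =\sum_{k,l}(-1)^{|c_k|(|a_k|+|a_l|)}\varphi(a_k^*a_l)\,c_k^*c_l
 =\sum_{k,l}\varphi(a_k^*a_l)\,c_k^*c_l\ \ge0 .
\]
The signs disappear because $\varphi$ vanishes on odd elements. Hence $\varphi$ is an
effect. The converse statements are immediate.

Trivially graded algebras have their usual duals. The object $M$ is its own dual, with
cup $1\otimes1+\theta\otimes\theta$ and with cap the even functional equal to $1$ on both
$1\otimes1$ and $\theta\otimes\theta$. Both are positive, since the even part of
$M\otimes M$ is spanned by $1$ and the self-adjoint unitary
$\theta\otimes\theta=i\gamma\otimes\gamma$. The yanking equations hold on the basis
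$1,\theta$. Objects with duals are closed under $\otimes$ and $\oplus$, so $\cF$ is
compact closed.

Let $\tau$ be the usual trace on matrix algebras, put $\tau(1)=1$ and $\tau(\gamma)=0$ on
$M$, and extend additively over $\oplus$ and multiplicatively over $\otimes$. Since
$\tau$ is even,
\[
 \tau((a\otimes b)(a'\otimes b'))=(-1)^{|b||a'|}\tau(aa')\tau(bb')
\]
vanishes unless $|a|=|a'|$ and $|b|=|b'|$. So $\tau$ remains a trace. In the same way
$\ip ab:=\tau(a^*b)$ is multiplicative, and hence positive definite. It is real on
$W_A$, with even and odd parts orthogonal. As $\tau$ is a faithful trace on $A_0$, the
cone $P_A$ is self-dual. Finally, $F^\dagger\otimes\id=(F\otimes\id)^\dagger$ preserves
these self-dual cones whenever $F\otimes\id$ does.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cohomology}]
Admissible complexes are closed under direct sums. They are closed under tensor products
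by the K\"unneth formula, using the invertible positive elements $s_A\otimes s_B$ and
$t_A\otimes t_B$.

The cup and cap of $\cF$ exhibit $W_{A^*}$ as the dual of the graded space $W_A$. Give it
the dual differential, so that the cup and cap are chain maps. Its cohomology is $V_A^*$,
which is even. The second condition of Definition~\ref{def:complex} says that some
interior state and some interior effect are chain maps. Transposition linearly exchanges
the state and effect cones of $A$ with the effect and state cones of $A^*$, and preserves
chain maps. So $A^*$ is admissible.

Thus admissible complexes, with the chain maps that lie in $\cF$, form a compact closed
category with biproducts. Cohomology carries this structure to $\cH$. All classes are
even, so the symmetry becomes the ordinary swap of vector spaces.

We next show that $\cH(A,I)=K_A^\vee$. Effects are clearly non-negative on states.
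Conversely, let $\varphi\in K_A^\vee$ and let $L$ be the space of even cocycles. The
functional $x\mapsto\varphi([x])$ on $L$ is non-negative on $L\cap P_A$, and $L$ contains
the interior point $s$. By the Riesz--Krein extension theorem, it extends to an even
functional $\tilde\varphi$ that is non-negative on $P_A$. This is an effect of $\cF$. It
vanishes on $\operatorname{im}Q$, because even coboundaries lie in $L$ and have class zero.
So $\tilde\varphi$ is a chain map, and it induces $\varphi$.

Applying this to $A^*$ gives $K_A=\cH(A,I)^\vee$, so $K_A$ is closed. The quotient map
$L\to V_A$ is open, so interior cocycles have interior classes and $K_A$ spans. The same
holds for $A^*$, so $K_A$ contains no line. Hence all the cones
$\cH(A,B)\cong K_{A^*\otimes B}$ are proper.

If $v$ is an interior state, then $v-\delta[s]=[x]$ for some $\delta>0$ and some cocycle
$x\in P_A$. So $x+\delta s$ is an interior representative of $v$. Finally, trivially
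graded algebras with $Q=0$ give the full subcategory $\CPs$.
\end{proof}

\section{Proofs for Section \ref{sec:limits}}

\begin{proof}[Proof of Lemma \ref{lem:path}]
Lift $j$ to an even chain map $J:W_E\to W_Y$, which need not be positive. Let
$Z=E\oplus(M\otimes Y)$, and write $(e,y,y')$ for $e\oplus(1\otimes y+\theta\otimes y')$.
For $\eps>0$ define
\begin{equation}\label{eq:path}
 Q(e,y,y')=\bigl(Qe,\ Qy,\ \eps(y-Je)-Qy'\bigr).
\end{equation}
This is odd and squares to zero. The projection onto $e$ is a surjective chain map. Its
kernel is the mapping cone of $\eps\cdot\id$ on $W_Y$, which is acyclic. We use this
projection to identify $V_Z$ with $V_E$.

The projection onto $y$ is a chain map. It lies in $\cF$, since it applies the effect
$\tau$ to $M$. On cocycles, \eqref{eq:path} gives $[y]=j[e]$, so it induces $j$.

Choose an interior state of $E$ whose image under $j$ is interior. Let $e$ and $y$ be
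interior representatives of the state and its image. Then $y-Je=Qz$ for some odd $z$, and
$(e,y,\eps z)$ is an even cocycle. It is interior for small $\eps$, because $(e,y,0)$ is.
The element $(t_E,t_Y,0)$ is interior and orthogonal to $\operatorname{im}Q$. So $Z$ is
admissible for all small $\eps$.

The complex $Z\otimes X_k$ is again given by \eqref{eq:path}, with $E\otimes X_k$,
$Y\otimes X_k$ and $J\otimes\id$ in place of $E$, $Y$ and $J$. Choose a positive
representative $e_k$ of $h_k$, an interior representative $y_k$ of $(j\otimes\id)h_k$, and
an odd $z_k$ with $y_k-(J\otimes\id)e_k=Qz_k$. These choices do not depend on $\eps$. For
small $\eps$, each of the finitely many cocycles $(e_k,y_k,\eps z_k)$ is positive, and its
class is $h_k$.
\end{proof}

\begin{lemma}\label{lem:limit}
For closed convex cones $C_n\subseteq V$, the cone $\lim C_n$ is closed and has dual
$\lim C_n^\vee$. Each of its interior points is interior to $C_n$ for most $n$.
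\end{lemma}

\begin{proof}
Fix an inner product. The two limits clearly pair non-negatively. Given
$\varphi\in(\lim C_n)^\vee$, orthogonal projection onto $C_n^\vee$ gives
$\varphi=a_n-b_n$ with $a_n\in C_n^\vee$, $b_n\in C_n$ and $a_n\perp b_n$. These sequences
are bounded, so they have limits $a,b$. Then $0\le\ip\varphi b=-\|b\|^2$, so
$\varphi=a\in\lim C_n^\vee$. Applying this to the cones $C_n^\vee$ exhibits $\lim C_n$ as a
dual cone, so it is closed.

If $x$ fails to be interior to $C_n$ for most $n$, choose unit vectors
$\varphi_n\in C_n^\vee$ with $\varphi_n(x)\le0$. Their limit shows that $x$ is not interior
to $\lim C_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Define $\otimes$, $\oplus$ and duals termwise, on the spaces $V_A\otimes V_B$,
$V_A\oplus V_B$ and $V_A^*$. The limit cones for sums and duals are proper, the latter by
Lemma~\ref{lem:limit}. The limit cone for $A\otimes B$ contains all products of states, and
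its dual contains all products of effects, so it is also proper.

The structural maps, cups and caps are the canonical linear maps, independent of $n$.
Composition, sums and tensor products are continuous. So $\cU$ is a cone theory, and it is
unrestricted by Lemma~\ref{lem:limit}. A constant sequence of closed cones is its own limit,
so $\cH$ is a full subcategory.

Let $K\subseteq V$ be proper, with $d=\dim V>0$. Choose interior points $v_1,v_2,\dots$ dense
in $K$, and interior points $\varphi_1,\varphi_2,\dots$ dense in $K^\vee$, with
$\varphi_1,\dots,\varphi_d$ a basis. Use this basis to identify $V$ with the space $\R^d$ of
the classical system $E=\C^d$. Apply Lemma~\ref{lem:path} with $Y=\C^n$,
$j=(\varphi_1,\dots,\varphi_n)$, $X_k=I$ and $h_k=v_k$ for $k\le n$. We obtain a system $A_n$
on $V$ for which $v_1,\dots,v_n$ are states and $\varphi_1,\dots,\varphi_n$ are effects. So
$\lim K_{A_n}$ contains $K$ and its dual contains $K^\vee$. Hence it equals $K$.
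\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:section}]
Let $j$ be the inclusion of $L$. Choose a basis $z_1,\dots,z_d$ of $L$ consisting of interior
states of $Y$. Choose interior effects $\varphi_1,\dots,\varphi_d$ of $Y$ whose restrictions
form a basis of $L^*$. These identify $L$ with the space of $E=\C^d$, in such a way that
$\varphi=(\varphi_1,\dots,\varphi_d)$ satisfies $\varphi j=\id$. Each $z_k$ is an interior
state of $E$. By Lemma~\ref{lem:limit}, for most $n$ the $z_k$ are interior states of $Y_n$ and
$\varphi$ is a process $Y_n\to E$.

Fix an interior state $x$ of $X$. For every $\delta>0$, both $z_1\otimes x$ and
$h+\delta z_1\otimes x$ are interior to $K_{Y\otimes X}$, and hence to $K_{Y_n\otimes X_n}$
for most $n$. Put
\[
 \delta_n=\tfrac1n+\inf\{\delta\ge0 : h+\delta z_1\otimes x\in K_{Y_n\otimes X_n}\},
 \qquad h_n=h+\delta_nz_1\otimes x .
\]
Then $\lim\delta_n=0$. For most $n$, the vector $h_n\in L\otimes V_X$ is an interior state of
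$Y_n\otimes X_n$. Applying $\varphi\otimes\id$ shows that it is also a state of
$E\otimes X_n$.

For these $n$, Lemma~\ref{lem:path} gives a system $Z_n$ on $L$ such that $j:Z_n\to Y_n$ is a
process, each $z_k$ is a state, and $h_n\in K_{Z_n\otimes X_n}$. For the other $n$ take
$Z_n=E$. The cone $\lim K_{Z_n}$ contains a basis of $L$ and lies in $K_Y$, so it is proper.
The system $Z=(Z_n)$ has the required properties.
\end{proof}

\section{Proofs for Section \ref{sec:selfdual}}

\begin{proof}[Proof of Proposition \ref{prop:dagger}]
Symmetry of $Q$ means $\sigma Q=Q^\dagger\sigma$. Since $\sigma$ commutes with $\Pi$, the
tensor product of Euclidean complexes is Euclidean with $\sigma_A\otimes\sigma_B$, and its
cohomology has the product inner product. So basic systems are closed under $\otimes$, and
they include $I$.

If $F\in\cF(A,B)$ is a chain map between Euclidean complexes, then
$\sigma_AF^\dagger\sigma_B$ is a chain map in $\cF(B,A)$ inducing the adjoint on cohomology.
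Taking limits, processes between basic systems are closed under adjoints. By
\eqref{eq:unrestricted}, the cone $\cU(A,B)\cong K_{A^*\otimes B}$ is therefore self-dual for
the Hilbert--Schmidt inner product when $A$ and $B$ are basic.

Every system of $\cD$ is isomorphic, by structural maps that are isometries, to a direct sum
of such systems $A^*\otimes B$. So every state cone of $\cD$ is self-dual. For any process $f$
of $\cD$, the map $f^\dagger\otimes\id$ therefore preserves states. Applying it to a cup shows
that $f^\dagger$ is a process. The equations of a dagger compact category are inherited from
real Hilbert spaces, and no-restriction is inherited from $\cU$.
\end{proof}

In particular, the state cone of a Euclidean complex is self-dual. By Lemma~\ref{lem:limit}, any
sequence of Euclidean complexes on a fixed Euclidean space has a self-dual, hence proper, limit
cone. So every such sequence is a basic system.

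\begin{proof}[Proof of Lemma \ref{lem:quartet}]
Identify $V$ isometrically with $W_E$ for a trivially graded algebra $E$, for instance
$E=\C^{\dim V}$. Lift $R$ to an even map $W_Y\to W_E$, still written $R$, with $RQ=0$.

By hypothesis, the Gram map is induced by some $G\in\cF(Y,Y)$ with $GQ=Q^\dagger G$. The same
is true of $G^\dagger$, so by averaging we may assume $G=G^\dagger$. The chain map
$R^\dagger R:Y\to Y^\circ$ also induces the Gram map. Hence
\begin{equation}\label{eq:homotopy}
 R^\dagger R-G=CQ+Q^\dagger C
\end{equation}
for some odd $C$. Averaging with the adjoint equation, we may assume $C=C^\dagger$.

Let $N=(M\otimes Y)\oplus E\oplus(M\otimes Y)$, and let $\sigma$ exchange the outer summands.
Write $(x,x',e,y,y')$ for
$(1\otimes x+\theta\otimes x')\oplus e\oplus(1\otimes y+\theta\otimes y')$. For $\eps>0$ define
\[
 Q_N\begin{pmatrix}x\\x'\\e\\y\\y'\end{pmatrix}=
 \begin{pmatrix}
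 Qx+\eps x'\\
 -Qx'\\
 -\eps Rx'\\
 Q^\dagger y-\frac\eps2Gx'\\
 -Q^\dagger y'+\eps\bigl(y-\frac12Gx-R^\dagger e\bigr)+\eps^2Cx'
 \end{pmatrix}.
\]

\emph{The differential.} This map is odd. Using $RQ=0$ and $GQ=Q^\dagger G$, the first four
components of $Q_N^2$ vanish and the last is
$\eps^2(R^\dagger R-G-CQ-Q^\dagger C)x'$. This vanishes by \eqref{eq:homotopy}. For two vectors
$v=(x,x',e,y,y')$ and $\tilde v=(\tilde x,\tilde x',\tilde e,\tilde y,\tilde y')$ we have
$(Q_Nv|\tilde v)=\beta(v,\tilde v)+\beta(\tilde v,v)$, where
\[
 \beta(v,\tilde v)=\ip{Qx+\eps x'}{\tilde y}-\ip{Qx'}{\tilde y'}-\eps\ip{Rx'}{\tilde e}
 -\tfrac\eps2\ip{Gx'}{\tilde x}+\tfrac{\eps^2}2\ip{Cx'}{\tilde x'} .
\]
So $Q_N$ is symmetric.

\emph{The cohomology.} Define
\[
 \kappa(e)=(0,0,e,R^\dagger e,0),\qquad \iota(x)=(x,0,0,\tfrac12Gx,0).
\]
Substitution gives $Q_N\kappa=0$ and $Q_N\iota=\iota Q$. The subcomplex $x=x'=0$ is the direct sum
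of $\kappa(W_E)$ and the acyclic complex of vectors $(0,0,0,y,y')$. The quotient by this
subcomplex, with coordinates $(x,x')$, is also acyclic. So $\kappa$ identifies $V$ with the
cohomology of $N$. Since $(\kappa e|\kappa\tilde e)=\ip e{\tilde e}$, the induced form is the given
inner product.

The map $\iota$ lies in $\cF$, because $G$ does. Since $(\iota x|\kappa e)=\ip{Rx}e$, it induces $R$.

\emph{Admissibility.} Let $s$ be an interior cocycle of $Y$, and let $v$ be a non-zero state of $Y$.
Then $[s]-cv$ is a state for some $c>0$. The Gram map sends states to effects, so
$\ip{R[s]}{Rv}\ge c\|Rv\|^2>0$. Hence $[Gs]$ is an interior state of $Y^\circ$.

Fix $e$ interior to $P_E$. For small $\delta>0$, the cocycle $y=\frac12Gs+\delta R^\dagger e$ of
$Y^\circ$ still has an interior class. By Theorem~\ref{thm:cohomology}, $y+Q^\dagger z$ is interior to
$P_Y$ for some odd $z$. These choices do not depend on $\eps$. The cocycle
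\[
 s_N=\iota(s)+\delta\kappa(e)+Q_N(0,0,0,z,0)=(s,\,0,\,\delta e,\,y+Q^\dagger z,\,\eps z)
\]
is therefore interior for small $\eps$. We can then take $t_N=\sigma s_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:selfdual}]
The zero-dimensional cases are trivial. Let $K\subseteq V$ be self-dual, and choose interior points
$v_1,v_2,\dots$ dense in $K$. Let $R$ send the standard basis of the classical system $Y=\C^n$ to
$v_1,\dots,v_n$. Its Gram matrix has positive entries, so Lemma~\ref{lem:quartet} gives a Euclidean
complex on $V$ having these vectors as states. The limit cone is self-dual and contains $K$, so it
equals $K$.

Now let $X=(X_n)$ be a system of $\cU$. Choose a basis $v_k$ of interior states and a basis
$\varphi_k$ of interior effects. After scaling both bases up sufficiently,
\[
 \ip{(x,\xi)}{(\tilde x,\tilde\xi)}
 =\sum_k\varphi_k(x)\varphi_k(\tilde x)+\xi(\tilde x)+\tilde\xi(x)+\sum_k\xi(v_k)\tilde\xi(v_k)
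\]
is an inner product on $V=V_X\oplus V_X^*$.

Put $w=(0,u_X)$. On $V_X$, the functional $\ip w-$ is the interior effect $u_X$. On $V_X^*$, it is
evaluation at the interior state $\sum_ku_X(v_k)v_k$. Choose $w_1,\dots,w_m$ with $w$ in the interior
of their convex hull. Take them so close to $w$ that they also restrict to interior effects and
states, and that all inner products among $w,w_1,\dots,w_m$ are positive.

Let $Y=X_n\oplus X_n^\circ\oplus\C^m$. Let $R$ be the identity on $V_X\oplus V_X^*$, and let it send
the classical basis to the $w_l$. Consider the blocks of its Gram map into
$Y^\circ=X_n^\circ\oplus X_n\oplus\C^m$.
\begin{itemize}
\item The blocks $X_n\to X_n$ and $X_n^\circ\to X_n^\circ$ are identities.
\item The blocks $X_n\to X_n^\circ$ and $X_n^\circ\to X_n$ are $\sum_k\varphi_k\otimes\varphi_k$ and
$\sum_kv_k\otimes v_k$. For most $n$, each summand is an effect followed by a state.
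\item For most $n$, the remaining blocks are states, effects or positive scalars.
\end{itemize}
So the Gram map is a process for most $n$. Also, for most $n$, the functional $\ip w{R-}$ is positive
on every non-zero state of $Y$. Lemma~\ref{lem:quartet} gives Euclidean complexes $N_n$ on $V$. Choose
them arbitrarily for the other $n$, and let $N=(N_n)$.

Restricting $R$ shows that $i(x)=(x,0)$ is a process $X\to N$. Similarly, for most $n$, the map
$\xi\mapsto(0,\xi)$ is induced by a chain map $F:X_n^\circ\to N_n$ in $\cF$. Then $F^\dagger\sigma$ is a
chain map $N_n\to X_n$ in $\cF$. It induces the map $p$ determined by $\xi(pv)=\ip{(0,\xi)}v$, which does
not depend on $n$. So $p:N\to X$ is a process, and $pi=\id$.

The $w_l$ are states of $N$, so $w$ is an interior state. By self-duality, $u_Xp=\ip w-$ is an interior
effect. Taking it as $u_N$ makes both $p$ and $i$ causal.
\end{proof}

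\begin{proof}[Proof of Theorem \ref{thm:deformation}]
Use the construction of Lemma~\ref{lem:quartet} with $E$ the $2\times2$ matrix algebra, $Y=I$, $R(1)=r$,
$G=\|r\|^2$ and $C=0$. As $Y$ has no odd part, $z=0$ in the last step of that proof, and we may take
$\eps=1$. Call the result $N_r$. Its even cocycles are the vectors $\iota(\lambda)+\kappa(e)$, so
\begin{equation}\label{eq:fold}
 K_{N_r}=\bigl\{e+\lambda r : e\ge0,\ \lambda\ge0,\ \ip re+\tfrac\lambda2\|r\|^2\ge0\bigr\}.
\end{equation}

For part 1, put $T_r=(N_r^{\otimes k})^*\otimes N_r^{\otimes l}$. Its algebra is independent of $r$, and
its differential is continuous in $r$. The ranks of the differential on the even and odd parts are lower
semicontinuous, and their sum is fixed by the dimension of the cohomology. So they are locally constant,
and the space of even cocycles varies continuously. So does the map to cohomology, which sends a chain map
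$F$ to $(\kappa^\dagger\sigma)^{\otimes l}F\kappa^{\otimes k}$.

If $r_n\to r$, each interior cocycle of $T_r$ is therefore a limit of interior cocycles of $T_{r_n}$. Hence
$K_{T_r}\subseteq\lim K_{T_{r_n}}$. Both cones are self-dual, so they are equal. This applies to every
subsequence along which the cones converge in Hausdorff distance, and continuity follows by compactness.

For part 2, if $r\ge0$ then $\kappa$ lies in $\cF$. So the identity is a process $E\to N_r$, and its adjoint
is an inverse process.

For part 3, the state $r$ is also an effect. By \eqref{eq:fold}, the face on which it vanishes is
$\{e\ge0:\ip re=0\}$. For indefinite $r$ this is a cone over a disc. The only four-dimensional C*-algebras
are $\C^4$ and the $2\times2$ matrices, and neither positive cone has such a face.
\end{proof}

\section{Proofs for Section \ref{sec:local}}

\begin{lemma}\label{lem:span}
Let $\mathbf B$ be a non-zero type of $\caus[\cU]$, and let $L_{\mathbf B}$ be the subspace of vectors in
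$V_B$ on which all $\pi\in c_{\mathbf B}^*$ agree. Then $L_{\mathbf B}$ contains an interior state. Suppose
that $Z$ is a system on $L_{\mathbf B}$ whose inclusion $j$ into $B$ is a process. Then $u_Z:=\pi j$, for
any $\pi\in c_{\mathbf B}^*$, is an interior effect, and $j$ is a morphism from the resulting first-order
type to $\mathbf B$.
\end{lemma}

\begin{proof}
A multiple of $\nu_B$ lies in $c_{\mathbf B}\subseteq L_{\mathbf B}$. The effect $\pi j$ does not depend on
$\pi$. Taking $\pi$ to be a multiple of $u_B$ shows that it is positive on all non-zero states of $Z$, so it
is interior. If $\rho$ is a causal state of $Z$, then $\pi(j\rho)=1$ for all $\pi\in c_{\mathbf B}^*$. Hence
$j\rho\in c_{\mathbf B}^{**}=c_{\mathbf B}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
If $j:\mathbf Z\to\mathbf B$ is a morphism from a first-order type, then $\pi j=u_Z$ for all
$\pi\in c_{\mathbf B}^*$. So semi-localisable states are one-way signalling, and localisable states are
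non-signalling.

For the converses, first take $\cC=\cU$. Party $k$ cannot signal in $h$ exactly when
\begin{equation}\label{eq:support}
 h\in V_{A_1}\otimes\dots\otimes L_{\mathbf A_k}\otimes\dots\otimes V_{A_n}.
\end{equation}

Let $h$ be one-way signalling. Proposition~\ref{prop:section} gives a system $Z$ on $L_{\mathbf A_2}$ and a
state $m$ of $A_1\otimes Z$ with $h=(\id\otimes j)m$. By Lemma~\ref{lem:span}, $j$ is a morphism from a
first-order type $\mathbf Z$. For $\pi_k\in c^*_{\mathbf A_k}$ we have
$(\pi_1\otimes u_Z)m=(\pi_1\otimes\pi_2)h=1$. So $m$ is a state of $\mathbf A_1\parr\mathbf Z$.

Let $h$ be non-signalling. Intersecting the subspaces \eqref{eq:support} gives
$h\in L_{\mathbf A_1}\otimes\dots\otimes L_{\mathbf A_n}$. Apply Proposition~\ref{prop:section} once for each
party. At step $k$, take $Y=A_k$, $L=L_{\mathbf A_k}$ and
\[
 X=Z_1\otimes\dots\otimes Z_{k-1}\otimes A_{k+1}\otimes\dots\otimes A_n .
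\]
This gives $h=(j_1\otimes\dots\otimes j_n)\omega$ for a state $\omega$ of $Z_1\otimes\dots\otimes Z_n$. With
the discarding effects of Lemma~\ref{lem:span}, $\omega$ is causal, since
$(\bigotimes_ku_{Z_k})\omega=(\bigotimes_k\pi_k)h=1$.

For $\cC=\cD$, first decompose $h$ in $\cU$. By Theorem~\ref{thm:selfdual}, each intermediate system $Z$ has
causal processes $i:Z\to N$ and $p:N\to Z$ with $pi=\id$ and $N$ in $\cD$. Apply $i$ to the corresponding
factor of $m$ or $\omega$, and replace $j$ by $jp$. The new decomposition lies in the full subcategory $\cD$.

Finally, by PC5, a channel satisfying the hypothesis of PC4 is a one-way signalling state of two channel
types. Its semi-localisation is the factorisation required by PC4. The cases with a zero input system are
trivial.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:teleport}]
By PC5, a non-signalling box is a non-signalling state of classical channel types. A localisation of it
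consists of a shared causal state and a measurement for each local input.

For teleportation we use a channel of the kind that appears in non-signalling-assisted channel simulation
\cite{DW}. Let $\rho$ be an interior causal state of $S$. By Proposition~\ref{prop:apc}, $\rho u_S$ is interior
to the cone of processes $S\to S$. So $\rho u_S-\id/n$ is a process for some integer $n\ge2$. For
$a,b\in\{1,\dots,n\}$ put
\[
 T_{a|b}=\begin{cases}\id/n&\text{if }a=b,\\ (\rho u_S-\id/n)/(n-1)&\text{if }a\ne b.\end{cases}
\]
Regard this as a bipartite channel. Alice has input $S$ and classical output $a$, and Bob has classical input
$b$ and output $S$. We have
\[
 \sum_aT_{a|b}=\rho u_S,\qquad u_ST_{a|b}=u_S/n .
\]
So the channel is causal, and by PC5 neither party can signal. Theorem~\ref{thm:local} gives a causal state
$\omega$, a measurement $(e_a)$ for Alice, and causal processes $f_b$ for Bob, such that
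$T_{a|b}=(e_a\otimes f_b)(\id_S\otimes\omega)$. Setting $b=a$ and summing gives $\sum_aT_{a|a}=\id_S$.
\end{proof}

\end{document}
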